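# Uniform superfluidity at every magnetic field in a Fermi bilayer with spin-flip tunnelling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spin-flip tunnelling protects the superfluidity of a bilayer Fermi gas against a magnetic field. This protection has been studied for uniform order parameters and by expansions near the normal state, neither of which identifies the true ground state. We minimise the zero-temperature mean-field energy over all periodic pairing fields, chosen independently in the two layers. Let $t>0$ be the tunnelling, $\Omega$ the field and $\Delta_0$ the gap of an isolated layer. We prove that the uniform in-phase superfluid is the unique ground state whenever $\sqrt{t^2+\Omega^2}\ge C_*\Delta_0$, where $C_*$ is an absolute constant. For $t\ge C_*\Delta_0$ there is therefore no phase transition at any field. The threshold has the optimal order of magnitude, because for weaker tunnelling a modulated state wins in a window of fields. The result also applies to clean Ising superconductors.

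## Introduction

A Zeeman field separates the Fermi surfaces of the two spin states and so competes with singlet pairing. Among uniform states, the normal gas takes over at the Pauli limit $\Delta_0/\sqrt2$ [1]. The pairs can instead acquire a momentum and form a Fulde–Ferrell–Larkin–Ovchinnikov (FFLO) state [2], which in two dimensions is favoured over the normal state at fields up to $\Delta_0$ [3]. Any mechanism that protects superfluidity must therefore be tested against modulated states as well.

Zheng, Wang and Juzeliūnas proposed such a mechanism for ultracold fermions in a bilayer with spin-flip tunnelling [4]. They considered uniform order parameters of equal magnitude in the two layers. They reported a critical field growing roughly in proportion to $t$, and a transition that becomes second order at large $t$. The equivalent bilayer with antiparallel exchange fields had been studied for weak tunnelling by Tollis, Cayssol and Buzdin [5].

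With equal pairing fields in the two layers, the model is also that of an Ising superconductor, for which more is known. The upper critical field diverges as the temperature goes to zero [6,7]. Ilić, Meyer and Houzet expanded in the amplitude and momentum of the order parameter along the transition line, and found neither an FFLO state nor a first-order transition for spin–orbit splittings above $0.52\Delta_0$ [7]. Wang, Tang and Ji recently minimised the full free energy over uniform states, and found first-order transitions at weaker splitting, some of them inside the superconducting phase [8]. These calculations do not exclude a modulated state of finite amplitude at zero temperature.

In this paper we exclude all such states, together with states that have different amplitudes or phases in the two layers. The proof is uniform in the field, although the gap becomes exponentially small. It covers one or two occupied bands and the crossover between them.

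Translation invariance of the mean-field ground state has been proved for several single-band models without a field [9,10]. Those proofs complete a square around the uniform solution. That step is insufficient here, because the pairing matrix does not intertwine the single-particle Hamiltonians of the two spins. We repair it with a multiplier that follows the local order parameter. We also borrow from Ref. [11] the decomposition of the pair amplitude into an order parameter and a remainder, and the use of the Pauli constraint to control the order parameter.

## System and Methods

**System Hamiltonian**

We use the model of Ref. [4] with Raman phase $\varphi=\pi/2$. In the basis where tunnelling conserves spin, the field is opposite in the layers $\Uparrow,\Downarrow$. Quantising the spin along the field gives

$$h_{\uparrow,\downarrow}=\xi+T_{\uparrow,\downarrow},\qquad T_{\uparrow,\downarrow}=-t\tau_x\pm\Omega\tau_z,\qquad \xi=\varepsilon_k-\mu,\qquad \varepsilon_k=k^2/2m, \tag{1}$$

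where the Pauli matrices $\tau$ act on the layer index. A spin rotation in one layer turns this into a parallel field with spin-flip tunnelling.

Opposite spins in the same layer attract with a contact coupling $g<0$. We write $\int_k=\int d^2k/(2\pi)^2$ and $\nu=m/2\pi$, and keep plane waves with $\varepsilon_k\le\Lambda$. The binding energy $\epsilon_b$ fixes the coupling through $1/|g|=\int_k(2\varepsilon_k+\epsilon_b)^{-1}$ [12].

**Single-particle spectrum**

Let $\Omega_t=\sqrt{t^2+\Omega^2}$, $s=t/\Omega_t$ and $c=\Omega/\Omega_t$. Both spins have a lower band $\xi_1$ and an upper band $\xi_2$,

$$\xi_i=\varepsilon_k-\mu_i,\qquad \mu_{1,2}=\mu\pm\Omega_t .$$

Our reference scale is $\Delta_0=\sqrt{2\epsilon_b\mu_1}$, the zero-field gap of one layer with Fermi energy $\mu_1$.

Put $\Delta_\pm=(\Delta_\Uparrow\pm\Delta_\Downarrow)/2$. With band eigenvectors related by $|i\!\downarrow\rangle=\tau_x|i\!\uparrow\rangle$, the pairing matrix $\hat\Delta=\Delta_++\Delta_-\tau_z$ has the entries

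$$\langle i\!\uparrow|\hat\Delta|j\!\downarrow\rangle=\begin{pmatrix}s\Delta_+&c\Delta_+-\Delta_-\\ c\Delta_++\Delta_-&-s\Delta_+\end{pmatrix}. \tag{2}$$

**Mean-field energy for arbitrary pairing fields**

Let $\Delta_\Uparrow(\mathbf r)$ and $\Delta_\Downarrow(\mathbf r)$ be complex, locally square-integrable and periodic on an arbitrary common lattice. This includes plane waves, stripes, pair crystals and vortex–antivortex lattices. The energy per unit area is $\mathcal E=\liminf_{\Lambda\to\infty}\mathcal E_\Lambda$, where

$$\mathcal E_\Lambda[\hat\Delta]=2\!\int_k\!\xi-\frac12\operatorname{Tr}|\mathcal H|+\frac{\langle|\Delta_\Uparrow|^2+|\Delta_\Downarrow|^2\rangle}{|g|},\qquad \mathcal H=\begin{pmatrix}h_\uparrow&\hat\Delta\\ \hat\Delta^\dagger&-h_\downarrow\end{pmatrix}. \tag{3}$$

Here $\operatorname{Tr}$ is the trace per unit area and $\langle\cdot\rangle$ is the spatial average. For constant fields of equal magnitude, Eq. (3) is the energy used in Ref. [4].

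## Results and Discussion

**Uniform pairing**

For $\Delta_\Uparrow=\Delta_\Downarrow=\Delta>0$, the quasiparticle energies $E_\pm$ have product $\Pi$ and mean $\bar E$ given by

$$\Pi=\sqrt{y^2+4\Delta^2t^2},\qquad \bar E^2=\Omega_t^2+\frac{y+\Pi}{2},\qquad y=\xi^2+\Delta^2-\Omega_t^2 . \tag{4}$$

Thus $\mathcal E=2\Delta^2/|g|+2\int_k(\xi-\bar E)$ and $\partial\mathcal E/\partial\Delta^2=-\nu I(\Delta)$, with

$$I(\Delta)=\int_0^\infty d\varepsilon\left[\frac{t^2}{\bar E\,\Pi}+\frac{1+y/\Pi}{2\bar E}-\frac{2}{2\varepsilon+\epsilon_b}\right]. \tag{5}$$

If $t>0$ and $\mu_1>0$, the first term diverges logarithmically as $\Delta\to0$, so the normal state is unstable at every field. This is the divergence known from Refs. [6,7]. It shows that the second-order line of Ref. [4] cannot be a true zero-temperature phase boundary.

For $\Delta\ll t$ the excitation gap is $\delta=s\Delta$ to leading order. The gap equation $I=0$ then reduces to (see Section I of the Supplementary Materials)

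$$\prod_{i=1,2}\Big(\sqrt{\mu_i^2+\delta^2}-\mu_i\Big)=\epsilon_b^2\left[\frac{\epsilon_b\max(\mu,\Omega_t)}{2\Omega_t^2}\right]^{2\Omega^2/t^2}. \tag{6}$$

For $\Delta_0\ll\Omega_t\ll\mu$ this gives $\delta\simeq\Delta_0(\Delta_0/2\Omega_t)^{\Omega^2/t^2}$, which has the same form as the transition temperature in Ref. [7]. When the upper band is empty it gives $\delta\simeq\epsilon_b\sqrt{\mu_1/|\mu_2|}\,(\epsilon_b/2\Omega_t)^{\Omega^2/t^2}$.

**Ground state among all periodic fields**

Our main result is that this solution is the ground state. We measure pair momenta by $x_q=\sqrt{\varepsilon_q\mu_1}/\delta$, and denote the Fourier coefficients of $\Delta_\pm$ by $\Delta_{\pm,\mathbf q}$.

**Theorem.** *There is an absolute constant $C_*$ with the following property. Let $t>0$, $\Omega\ge0$ and*

$$0<\epsilon_b\le\mu_1,\qquad \sqrt{t^2+\Omega^2}\ge C_*\Delta_0 . \tag{7}$$

*Then Eq. (5) has a zero $\Delta_*>0$ such that every periodic pairing field satisfies*

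$$\mathcal E[\hat\Delta]-\mathcal E[\Delta_*]\ \ge\ c_*\Big\{\big\langle(|\Delta_+|-\Delta_*)^2+|\Delta_-|^2\big\rangle+\sum_{\mathbf q}\min(1,x_q^2)\,|\Delta_{+,\mathbf q}|^2\Big\}. \tag{8}$$

*The constant $c_*>0$ depends on the parameters, but not on the pairing field or its lattice. The gap $\delta=s\Delta_*$ equals the solution of Eq. (6) up to a factor $1+O(\lambda\ln^2\lambda)$, where*

$$\lambda=\frac{\delta}{\min(\mu_1,\Omega_t)}=O\big((\Delta_0/\Omega_t)^{1/(2s^2)}\big).$$

The right side of Eq. (8) vanishes only for $\Delta_\Uparrow=\Delta_\Downarrow=\Delta_*e^{i\alpha}$ with constant $\alpha$. The ground state is therefore unique up to its phase. For $t\ge C_*\Delta_0$ this holds at every field. For any smaller $t>0$ it holds at all fields $\Omega\ge C_*\Delta_0$.

The proof is in Sections I–IV of the Supplementary Materials. It writes the energy difference exactly as a sum of squares, a quadratic form and a cubic remainder. Modulation costs intraband energy with a coefficient that grows logarithmically with the pair momentum. In two dimensions the interband gain, which drives the FFLO state, has a bounded coefficient. The cubic remainder is smaller than the positive terms by a power of $\lambda$.

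**Fixed density and absence of transitions**

Differentiating the uniform energy gives the density exactly:

$$n=2\nu\big[\mu+\bar E(\xi=\mu)\big].$$

Let $\mu_0=n/4\nu$, and assume $\epsilon_b\le\mu_0/2$ and $\Omega_t\ge2C_*\sqrt{\epsilon_b\mu_0}$. Then Eq. (7) holds for all $\mu_1\in[\mu_0/2,2\mu_0]$.

Equation (8) gives $\partial^2\mathcal E/\partial\Delta^2>0$ at $\Delta_*$. By the implicit function theorem, $\Delta_*$ is real-analytic in $\mu$, $t$ and $\Omega$. Since $\bar E=\max(|\xi|,\Omega_t)+O(\delta)$, the prescribed density is reached for some $\mu_1$ in the above interval.

At fixed $\Delta$ we have $\partial n/\partial\mu>0$, because $|\partial_\xi\bar E|<1$. Relaxing $\Delta$ only increases this derivative, so $\mu$ is analytic at fixed density too. For $t\ge2C_*\sqrt{\epsilon_b\mu_0}$, the gas thus passes from zero to arbitrarily strong field without any phase transition, even where the upper band empties.

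**Weak tunnelling**

A condition such as Eq. (7) is necessary.

**Proposition.** *Fix $\eta\in(1/\sqrt2,1)$ and let $\Omega_t=\eta\Delta_0$. If $t/\Delta_0$ and $\epsilon_b/\mu_1$ are smaller than constants depending only on $\eta$, an antiphase plane wave $\Delta_\Uparrow=-\Delta_\Downarrow\propto e^{i\mathbf q\cdot\mathbf r}$ has lower energy than every uniform in-phase state.*

The proof is in Section V. It follows that $C_*\ge1$. It also follows that, at weak coupling, the tunnelling needed to keep the uniform state at all fields lies between two constant multiples of $\Delta_0$.

**Ising superconductors**

Consider two parabolic valleys with $h=\xi\pm\beta\sigma_z+\Omega\sigma_x$ and an intervalley singlet field $\Delta(\mathbf r)$. The replacements $\sigma_z\to-\tau_x$, $\sigma_x\to\tau_z$ and $\beta\to t$ turn its energy into Eq. (3) with $\Delta_-=0$. The theorem therefore excludes periodic FFLO ground states of this model at every Zeeman field once $\beta\ge C_*\Delta_0$.

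## Conclusions

Sufficiently strong spin-flip tunnelling leaves the uniform superfluid as the only periodic mean-field ground state at every magnetic field. The gap decreases as in Eq. (6), but the state never becomes normal, modulated or layer-asymmetric.

The result concerns zero-temperature mean-field theory at $\varphi=\pi/2$. We have not computed $C_*$, and the value produced by the proof is large. Its best value, and the ground state for $\Omega_t$ comparable to $\Delta_0$, remain open.

---

# Supplementary materials

We write $X\lesssim Y$ for $X\le CY$ with an absolute constant $C$, and $X\asymp Y$ if both $X\lesssim Y$ and $Y\lesssim X$. Let $e_i=\sqrt{\xi_i^2+\delta^2}$ and $e=\min(e_1,e_2)$. A prime means evaluation at $\mathbf k-\mathbf q$ instead of $\mathbf k$, and $x$ stands for $x_q$.

## I. The uniform solution

### A. Gap equation

Let $0<\Delta\le t$ and $\delta=s\Delta$. Put $E_0=\max(|\xi|,\Omega_t)$, and let $\theta$ be the indicator of $|\xi|>\Omega_t$. Comparing Eq. (4) with $(e_1e_2)^2=(\xi^2+\delta^2-\Omega_t^2)^2+4\Delta^2t^2$ gives

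$$|\Pi-e_1e_2|\le\Delta^2,\qquad \Pi\asymp e_1e_2\ge2\Delta t,\qquad 0\le\bar E-E_0\lesssim\delta\Omega_t/E_0 . \tag{S1}$$

We also have

$$\frac{e_1+e_2}{2}=E_0+O(\delta),\qquad \frac y\Pi=2\theta-1+O\Big(\frac{\delta^2}{e^2}\Big),\qquad \frac{|\xi_1\xi_2|}{e_1e_2}=1+O\Big(\frac{\delta^2}{e^2}\Big).$$

The first two terms of the integrand in Eq. (5) therefore equal

$$\frac{s^2}{2}\Big(\frac1{e_1}+\frac1{e_2}\Big)+\frac{c^2\theta}{|\xi|}+O\Big(\frac{\delta}{e_1e_2}+\frac{\delta^2}{\Omega_te^2}\Big).$$

Put $u_i=\sqrt{\mu_i^2+\delta^2}-\mu_i$ and $\Gamma=2\Omega_t^2/[\epsilon_b\max(\mu,\Omega_t)]$. Integration gives

$$I=-\Phi(\delta)+O\Big(\frac{\delta}{\Omega_t}\ln\Big(2+\frac{\Omega_t}{\delta}\Big)\Big),\qquad \Phi=\frac{s^2}{2}\ln\frac{u_1u_2}{\epsilon_b^2}+c^2\ln\Gamma . \tag{S2}$$

Since $d\Phi/d\ln\delta\ge s^2/2$, the function $\Phi$ has one zero $\delta_0$, which is the solution of Eq. (6).

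Let $\mathcal R=\Omega_t/\Delta_0$, $W=\min(\mu_1,\Omega_t)$ and $\lambda_0=\delta_0/W$. Condition (7) gives $\Gamma\ge\mathcal R$. As $u_1\le u_2$, at $\delta_0$ we have $u_1\le\epsilon_b\mathcal R^{-c^2/s^2}\le\mu_1$, and hence $\delta_0^2\le3\mu_1u_1$.

If $\Omega_t\le\mu_1$, these bounds give $\lambda_0^2\le3\mathcal R^{-2-c^2/s^2}$. If $\Omega_t>\mu_1$, then $u_2\ge2\Omega_t$, so $\lambda_0^2\le3(\epsilon_b/\Omega_t)\mathcal R^{-2c^2/s^2}$. In both cases

$$\lambda_0^2\le3\mathcal R^{-1/s^2},\qquad \Omega_t/W\le3\lambda_0^{-2}. \tag{S3}$$

Both $s^{-2}$ and $\ln(\Omega_t/\delta_0)$ are therefore $O(\ln(1/\lambda_0))$. By Eq. (S2), $I$ has a zero with $\delta/\delta_0=1+O(\lambda_0\ln^2\lambda_0)$.

From now on $\Delta_*$ is any zero of $I$ with $\delta\in[\delta_0/2,2\delta_0]$. Set $M=\lambda^{-\gamma}$, and write $X\preceq Y$ for $X\le CM^\ell Y$ with absolute $C$ and $\ell$. Finitely many exponents $\ell$ occur below, and none depends on $\gamma$. We fix $\gamma>0$ so that $\gamma\ell\le1/4$ for all of them, and then take $C_*$ large. By Eq. (S3),

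$$s^{-1}\le M,\qquad \ln\frac{\Omega_t}{\delta}\le M,\qquad \frac{\Delta_*}{t}\preceq\lambda,\qquad s^2\ln M\gtrsim\gamma\ln C_* . \tag{S4}$$

### B. Blocks of the uniform state

For the uniform field, $\mathcal H_*^2=\xi^2+\Delta_*^2+\Omega_t^2+2\mathcal Z$, where

$$\mathcal Z=\begin{pmatrix}\xi T_\uparrow&\Delta_*\Omega\tau_z\\ \Delta_*\Omega\tau_z&\xi T_\downarrow\end{pmatrix}.$$

The relation $T_\uparrow\tau_z=-\tau_zT_\downarrow$ gives $\mathcal Z^2=\xi^2\Omega_t^2+\Delta_*^2\Omega^2$. Hence

$$|\mathcal H_*|=\bar E+\frac{\mathcal Z}{\bar E}\equiv\begin{pmatrix}K_\uparrow&B\\ B&K_\downarrow\end{pmatrix},\qquad |\mathcal H_*|^{-1}=\frac{\bar E-\mathcal Z/\bar E}{\Pi}.$$

In the band basis $K_\uparrow$ and $K_\downarrow$ are diagonal, with entries $\kappa_{1,2}=\bar E\mp\xi\Omega_t/\bar E$. The block $B=b\tau_z$, with $b=\Delta_*\Omega/\bar E$, is purely interband. Moreover $\kappa_1\kappa_2=\Pi+b^2$.

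Write $\operatorname{sgn}\mathcal H_*=\begin{pmatrix}P_*&A_*\\A_*^\dagger&-R_*\end{pmatrix}$. Then $R_*=\tau_xP_*\tau_x$, and

$$P_*=\frac{h_\uparrow(2\bar E-K_\uparrow)-\Delta_*b\,\tau_z}{\Pi},\qquad A_*=\frac{\Delta_*(2\bar E-K_\downarrow)-b\,h_\uparrow\tau_z}{\Pi}. \tag{S5}$$

These formulas, the gap equation and $(\operatorname{sgn}\mathcal H_*)^2=1$ give

$$\int_k\operatorname{tr}A_*=\frac{4\Delta_*}{|g|},\qquad \operatorname{tr}(\tau_zA_*)=0,\qquad P_*A_*=A_*R_* . \tag{S6}$$

We say that $f(\xi)$ has *order* $w$ if $|\partial_\xi^nf|\lesssim w/e^n$ for $n=0,1,2$. Orders multiply. If $f\gtrsim w$ has order $w$, then $1/f$ and $\sqrt f$ have orders $1/w$ and $\sqrt w$.

By Eq. (S1), $\Pi$ has order $e_1e_2$, and $\bar E\asymp\max(e_1,e_2)$ has order $\bar E$. The larger $\kappa_i$ lies between $\bar E$ and $2\bar E$, and the smaller one follows from $\kappa_1\kappa_2=\Pi+b^2$. Thus $\kappa_i\asymp e_i$, and $\kappa_i$ has order $e_i$.

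By Eq. (S5), the band-diagonal entries of $P_*$ and $R_*$ have order $1$. Their off-diagonal entries have modulus $s\Delta_*b/\Pi$ and order $\Delta_*/\bar E$. Define

$$J(\xi,\xi')=P_*(\xi)B(\xi)-B(\xi)R_*(\xi').$$

For $\xi'=\xi$ it follows that

$$J^{12},J^{21}\ \text{have order}\ \Delta_*\Omega_t/\bar E,\qquad J^{11},J^{22}\ \text{have order}\ \Delta_*^2\Omega_t/\bar E^2 . \tag{S7}$$

Finally let $x\le2M$. Using $|\xi'-\xi|\le\varepsilon_q+2\sqrt{\varepsilon_k\varepsilon_q}$ and $\varepsilon_k\le\mu_1+e$, we obtain $|\xi'-\xi|\lesssim x\delta(1+e/\mu_1)^{1/2}$. Therefore

$$|\xi'-\xi|\lesssim x\,e,\qquad |\xi'-\xi|\lesssim x\bar E\sqrt{\lambda\delta/\Omega_t}\le x\lambda\bar E . \tag{S8}$$

Each $e_i$ thus changes by at most a factor $CM$ between $\mathbf k$ and $\mathbf k-\mathbf q$. All order estimates, including Eq. (S7), then hold in the two variables $\xi,\xi'$ with $\lesssim$ replaced by $\preceq$.

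## II. An exact energy identity

A periodic operator $X$ has matrix elements $X_{\mathbf q}(\mathbf k)$ between $\mathbf k$ and $\mathbf k-\mathbf q$, with $\mathbf q$ in the reciprocal lattice. We use $(X,Y)=\operatorname{Tr}X^\dagger Y$ and $\|X\|_2^2=(X,X)$, and write $\|X\|$ for the operator norm. For a periodic function, $\|f\|_2^2=\langle|f|^2\rangle$.

Let $\mathcal DX=K_\uparrow X+XK_\downarrow$. This map multiplies $X^{ij}_{\mathbf q}(\mathbf k)$ by $\kappa_i+\kappa_j'$. Put $\|X\|_{\mathcal D}^2=(X,\mathcal DX)$.

For an arbitrary pairing field, write

$$\operatorname{sgn}\mathcal H=\begin{pmatrix}P&A\\A^\dagger&-R\end{pmatrix},\qquad p=P-P_*,\qquad r=R-R_*,$$

with $\operatorname{sgn}0=1$. This operator squares to one, so

$$P^2+AA^\dagger=1,\qquad R^2+A^\dagger A=1,\qquad PA=AR,\qquad \|A\|\le1. \tag{S9}$$

We have $\operatorname{Tr}|\mathcal H|=\operatorname{Tr}(Ph_\uparrow+Rh_\downarrow)+2\operatorname{Re}(A,\hat\Delta)$. For any scalar periodic function $\psi(\mathbf r)$, add to $4\mathcal E_\Lambda$ the vanishing expression

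$$\operatorname{Tr}K_\uparrow(P^2+AA^\dagger-1)+\operatorname{Tr}K_\downarrow(R^2+A^\dagger A-1)+2\operatorname{Re}(B\psi,PA-AR).$$

The blocks of $2\mathcal H_*=\{|\mathcal H_*|,\operatorname{sgn}\mathcal H_*\}$ read

$$2h_\uparrow=\{K_\uparrow,P_*\}+BA_*^\dagger+A_*B,\qquad 2h_\downarrow=\{K_\downarrow,R_*\}-BA_*-A_*^\dagger B,$$

$$2\Delta_*=\mathcal DA_*+J(\xi,\xi).$$

Use the first two relations in the terms linear in $p$ and $r$, and complete the square in $A$. With

$$Y=2\hat\Delta-(P_*B\psi-B\psi R_*),\qquad a=A-\mathcal D^{-1}Y,$$

the result is

$$4\big(\mathcal E_\Lambda[\hat\Delta]-\mathcal E_\Lambda[\Delta_*]\big)=\operatorname{Tr}K_\uparrow p^2+\operatorname{Tr}K_\downarrow r^2+\|a\|_{\mathcal D}^2+\sum_{\mathbf q}w_{\mathbf q}+\mathcal C, \tag{S10}$$

where

$$w_{\mathbf q}=\frac{8}{|g|}\big(|\Delta_{+,\mathbf q}|^2+|\Delta_{-,\mathbf q}|^2\big)-\int_k\sum_{ij}\frac{|2\hat\Delta^{ij}_{\mathbf q}-\psi_{\mathbf q}J^{ij}(\xi,\xi')|^2}{\kappa_i+\kappa_j'},$$

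$$\mathcal C=2\operatorname{Re}\big[(B\psi,\,pA-Ar)-(B,\,pA_*-A_*r)\big].$$

The additive constant is fixed by taking $\hat\Delta=\Delta_*$ and $\psi=1$. Every term on the right then vanishes, by Eq. (S6).

**Choice of $\psi$.** Let $\mathcal S$ be the shell $|\xi_1|\le M\delta$. Let $\zeta(\mathbf q)$ be a fixed smooth radial bump, rescaled to have support in $x\le M$, with $0\le\zeta\le1$ and $\zeta(0)=1$. We choose

$$\psi_{\mathbf q}=\zeta(\mathbf q)\,\frac{\int_{\mathcal S}A^{11}_{\mathbf q}(\mathbf k)}{\int_{\mathcal S}A^{11}_*(\mathbf k)},\qquad d_{\mathbf q}=\Delta_{+,\mathbf q}-\Delta_*\psi_{\mathbf q}. \tag{S11}$$

By Eqs. (S4) and (S7), $A_*^{11}=(2\delta-J^{11})/2\kappa_1\asymp\delta/e_1$. The denominator in Eq. (S11) is therefore $\asymp\nu\delta\ln M$.

For $x\le M$ and $\mathbf k\in\mathcal S$, the momentum $\mathbf k-\mathbf q$ lies in a shell $\mathcal S'$ of width $CM\delta$. The integrals in the numerator are thus Fourier coefficients of $\langle\mathbf r|1_{\mathcal S}A^{11}1_{\mathcal S'}|\mathbf r\rangle$. Since $\|A\|\le1$, the Cauchy–Schwarz inequality bounds this function by $C\nu M\delta$. Multiplication by $\zeta$ is convolution with a kernel of bounded $L^1$ norm. Hence, for every pairing field,

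$$\|\psi\|_\infty\lesssim M. \tag{S12}$$

We will compare both $w_{\mathbf q}$ and $\mathcal C$ with

$$\mathcal N=\operatorname{Tr}K_\uparrow p^2+\operatorname{Tr}K_\downarrow r^2+\|a\|_{\mathcal D}^2+\nu\sum_{\mathbf q}\Big[s^2\min(1,x^2)|\Delta_{+,\mathbf q}|^2+|\Delta_{-,\mathbf q}|^2+|d_{\mathbf q}|^2\Big].$$

**The cutoff.** All traces are finite at finite $\Lambda$. We keep the pairing field, its lattice and the $\Lambda=\infty$ value of $\Delta_*$ fixed while $\Lambda\to\infty$. The bounds used for $x>M$ are uniform in $\mathbf q$ and in large $\Lambda$, with $\kappa_i=\infty$ beyond the cutoff.

Only finitely many $\mathbf q$ have $x\le2M$. For these we may replace the coefficients by their limits, and likewise in Eq. (S6). In Section IV we also drop a cutoff projector between factors of $\psi$. This affects only the part of $A_*$ with $\varepsilon_k>\Lambda/2$, whose $\|\cdot\|_2$ norm is $O(\Lambda^{-1/2})$. By Eq. (S12), these replacements cause errors $o(1)(1+\mathcal N)$, which we do not display.

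## III. The quadratic form

### A. Pair susceptibilities

Define $\chi_{ij}(\mathbf q)=\int_k2/(\kappa_i+\kappa_j')$. The substitution $\mathbf k\to\mathbf q-\mathbf k$ shows that $\chi_{12}=\chi_{21}$.

**Intraband cost.** We have

$$G_i(\mathbf q)\equiv\chi_{ii}(0)-\chi_{ii}(\mathbf q)=\int_k\frac{(\kappa_i-\kappa_i')^2}{2\kappa_i\kappa_i'(\kappa_i+\kappa_i')}\ge\frac12\int_k\big(\kappa_i^{-1/2}-\kappa_i'^{-1/2}\big)^2 .$$

Let $C_0$ be a large absolute constant and $x\ge C_0$. Restrict the last integral to $|\xi_1|\le\delta\min(x,M)/C_0$, and to the third of all directions with $\hat{\mathbf k}\cdot\hat{\mathbf q}\le-1/2$. There $\xi_1'\ge\xi_1+x\delta/\sqrt2$, so $\kappa_1'\ge4\kappa_1$. The integral is then $\gtrsim\nu\ln[1+\min(x,M)/C_0]$.

The square root of the unrestricted integral is subadditive in $\mathbf q$, by the triangle inequality. Applying the previous bound to $n\mathbf q$ with $n=\lceil C_0/x\rceil$ shows that the integral is $\gtrsim\nu x^2$ for $x<C_0$. Thus, for all $\mathbf q$,

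$$G_1(\mathbf q)\gtrsim\nu\ln\big[1+\min(x,M)^2\big],\qquad G_2(\mathbf q)\ge0. \tag{S13}$$

**Interband gain.** We claim that, for all $\mathbf q$,

$$\chi_{21}(\mathbf q)\le\chi_{21}(0)+C\nu . \tag{S14}$$

Where both $\kappa_2\ge\Omega_t$ and $\kappa_1'\ge\Omega_t$, use $2/(\kappa_2+\kappa_1')\le1/2\kappa_2+1/2\kappa_1'$. For $|\xi|\gg\Omega_t$ we have $1/2\kappa_1+1/2\kappa_2=1/\bar E+O(\Omega_t^2/\bar E^3)$. Since $\chi_{21}(0)=\int_k1/\bar E$, this region contributes at most $\chi_{21}(0)+C\nu$.

The remaining region has measure $\lesssim\nu\Omega_t$. Its part with $\max(|\xi_2|,|\xi_1'|)\ge\Omega_t/2$ therefore contributes $O(\nu)$.

Consider finally the set where $|\xi_2|,|\xi_1'|\le z$, with $z\le\Omega_t/2$. Let $\vartheta$ be the angle between $\mathbf k$ and $\mathbf q$, and put $\beta=2\sqrt{\varepsilon_k\varepsilon_q}$. On this set

$$\varepsilon_q-\beta\cos\vartheta=\xi_1'-\xi_2+2\Omega_t\ge\Omega_t .$$

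Either $\beta$ or $\varepsilon_q$ is at least $\Omega_t/2$, so $\beta\ge\min(\Omega_t/2,\sqrt{2\Omega_t\varepsilon_k})$. At fixed $\varepsilon_k$ the allowed angles have measure $\lesssim\sqrt{z/\beta}$. Integrating over an interval of $\varepsilon_k$ of length at most $2z$ bounds the measure of the set by $C\nu z(z/\Omega_t)^{1/4}$. A sum over dyadic values of $z$ now contributes $O(\nu)$, which proves Eq. (S14).

### B. Large pair momenta

We omit the subscript $\mathbf q$ on Fourier coefficients. When $\psi=0$, Eq. (2) gives $w_{\mathbf q}=2\alpha_+(\mathbf q)|\Delta_+|^2+2\alpha_-(\mathbf q)|\Delta_-|^2$, with

$$\alpha_+=\frac4{|g|}-s^2(\chi_{11}+\chi_{22})-2c^2\chi_{12},\qquad \alpha_-=\frac4{|g|}-2\chi_{12}.$$

The gap equation (S6) and $\mathcal DA_*=2\Delta_*-J$ give $\alpha_+(0)=-\Delta_*^{-1}\int_k\operatorname{tr}(\mathcal D^{-1}J)$. By Eq. (S7) and $s\Delta_*\le e_i$,

$$|\alpha_+(0)|\lesssim\int_k\Omega_t/\bar E^2\lesssim\nu . \tag{S15}$$

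Put $Z=\int_{\mathcal S}1/\kappa_1\asymp\nu\ln M$. The integrand of $(\chi_{11}+\chi_{22}-2\chi_{12})(0)$ is nonnegative, and is at least $1/2\kappa_1$ on $\mathcal S$. Equations (S14) and (S15) therefore give

$$\alpha_+(\mathbf q)\ge s^2G_1(\mathbf q)-C\nu,\qquad \alpha_-(\mathbf q)\ge s^2Z/2-C\nu .$$

By Eqs. (S4) and (S13), for large $C_*$ we have $\alpha_-\ge\nu$ for all $\mathbf q$, and $\alpha_+\ge\nu$ for $x>M$. In the latter range $\psi=0$ and $d=\Delta_+$, so

$$w_{\mathbf q}\ge\nu\big(|\Delta_+|^2+|d|^2+|\Delta_-|^2\big)\qquad(x>M). \tag{S16}$$

### C. Small pair momenta

Let $x\le M$, and regard $w_{\mathbf q}$ as a Hermitian form in $(\Delta_+,\Delta_-,\psi)$. The three identities (S6) say that $(\Delta_*,0,1)$ lies in the kernel of $w_0$. Hence

$$w_0=2\alpha_+(0)|d|^2+2\alpha_-(0)|\Delta_-|^2 .$$

The intraband terms proportional to $|\Delta_+|^2$ contribute $2s^2(G_1+G_2)|\Delta_+|^2$ to $w_{\mathbf q}-w_0$. In the variables $(\Delta_+,\Delta_-,\Delta_*\psi)$, every other $\mathbf q$-dependent coefficient has the form $\int_kf(\xi,\xi')$ with $f$ of order $1/\bar E$. For interband terms this follows from $\kappa_i+\kappa_j'\gtrsim\bar E$. For intraband terms it follows from Eq. (S7), together with $s\Delta_*\le e_i$ and $\Delta_*^2\le\Omega_te_i$.

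The term linear in $\mathbf q$ is odd in $\mathbf k$ and integrates to zero. Taylor's theorem then gives

$$\Big|\int_k[f(\xi,\xi')-f(\xi,\xi)]\Big|\preceq\varepsilon_q\int_k\frac1{\bar E}\Big(\frac{\mu_1}{e^2}+\frac1e\Big)\lesssim\nu\varepsilon_q\Big(\frac{\mu_1}{\Omega_t\delta}+\frac1\delta\Big)\lesssim\nu\lambda x^2 .$$

Consequently

$$w_{\mathbf q}\ge2s^2G_1|\Delta_+|^2+2\nu|\Delta_-|^2-C\nu|d|^2-CM^\ell\nu\lambda x^2\big(|\Delta_+|^2+|\Delta_-|^2+|d|^2\big). \tag{S17}$$

It remains to control $d$. Define

$$Z(\mathbf q)=\int_{\mathcal S}\frac2{\kappa_1+\kappa_1'},\qquad Z_J(\mathbf q)=\int_{\mathcal S}\frac{J^{11}}{\kappa_1+\kappa_1'}.$$

Inserting $A=a+\mathcal D^{-1}Y$ into Eq. (S11) gives

$$-sZd=\zeta\int_{\mathcal S}a^{11}+s\Delta_+\big[\zeta Z(\mathbf q)-Z\big]+\psi\big[Z_J(0)-\zeta Z_J(\mathbf q)\big].$$

The Cauchy–Schwarz inequality yields

$$\Big|\int_{\mathcal S}a^{11}\Big|^2\le Z\|a_{\mathbf q}\|_{\mathcal D}^2,\qquad |Z(\mathbf q)-Z|^2\le2ZG_1 .$$

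Also $|1-\zeta|\lesssim x/M$. By Eqs. (S4), (S7) and (S8), the last bracket is $\preceq x\lambda\delta Z$ in modulus. We use $\Delta_*|\psi|\le|\Delta_+|+|d|$ and absorb the resulting small multiple of $|d|$.

Finally, Eq. (S13) and concavity of the logarithm give $(x/M)^2\lesssim G_1/Z$. We obtain

$$\nu|d|^2\lesssim\frac{\|a_{\mathbf q}\|_{\mathcal D}^2+s^2G_1|\Delta_+|^2}{s^2\ln M}. \tag{S18}$$

For large $C_*$, Eq. (S18) absorbs the term $-C\nu|d|^2$ in Eq. (S17) and leaves control of $\nu|d|^2$. The last term of Eq. (S17) is absorbed because $s^2G_1\gtrsim\nu x^2/M^4$. Combining this with Eq. (S16) gives

$$\operatorname{Tr}K_\uparrow p^2+\operatorname{Tr}K_\downarrow r^2+\|a\|_{\mathcal D}^2+\sum_{\mathbf q}w_{\mathbf q}\gtrsim\mathcal N. \tag{S19}$$

## IV. The cubic remainder

### A. Deviations from the local uniform state

Introduce the norm

$$\|X\|_\circ^2=\sum_{\mathbf q}\int_k\sum_{ij}\min(e_i+e_j',\Omega_t)\,|X^{ij}_{\mathbf q}(\mathbf k)|^2\ \ge\ \delta\|X\|_2^2 .$$

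The squared norms of $p$, $r$ and $a$ are $\lesssim\mathcal N$. For every $\mathbf q$,

$$\int_k\frac{\min(e_i+e_j',\Omega_t)}{(e_i+e_j')^2}\lesssim\nu\ln\frac{\Omega_t}{\delta}\preceq\nu. \tag{S20}$$

Let $u=A-A_*\psi$ and $\tilde u=A-\psi A_*$. Put $\tilde A(\xi,\xi')=\mathcal D^{-1}(2\Delta_*-J)$, so that $\tilde A(\xi,\xi)=A_*(\xi)$. Then

$$u_{\mathbf q}=a_{\mathbf q}+2\mathcal D^{-1}(d_{\mathbf q}+\Delta_{-,\mathbf q}\tau_z)+\psi_{\mathbf q}\big[\tilde A(\xi,\xi')-\tilde A(\xi,\xi)\big].$$

The same formula holds for $\tilde u$, with $\tilde A(\xi',\xi')$ as the last term in the bracket. The entry $\tilde A^{ij}$ has order $\Delta_*/(e_i+e_j')$. By Eq. (S8), either bracket is $\preceq x\Delta_*/(e_i+e_j')$. Equation (S20) now gives $\|u\|_\circ^2+\|\tilde u\|_\circ^2\preceq\mathcal N$.

Next let $\rho=|\psi|^2-1$, whose Fourier coefficients are supported in $x\le2M$. By Eq. (S9), $AA^\dagger-A_*A_*^\dagger=-pP-P_*p$. Therefore

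$$A_*\rho A_*^\dagger=-pP-P_*p-uA^\dagger-A_*\psi u^\dagger .$$

With Eq. (S12), this gives $\|A_*\rho A_*^\dagger\|_2^2\preceq\mathcal N/\delta$.

On the shell $|\xi_1|\le\delta$ we have $A_*^{11}(\xi)A_*^{11}(\xi')\gtrsim1/M$. The interband contribution to the same entry of $A_*(\xi)A_*(\xi')^\dagger$ is only $O(\Delta_*^2/\Omega_t^2)$. Hence $\|A_*\rho A_*^\dagger\|_2^2\gtrsim\nu\delta\|\rho\|_2^2/M^2$. Using Eq. (S20) once more, we conclude that

$$\nu\Delta_*^2\|\rho\|_2^2\preceq\mathcal N,\qquad \|u\|_\circ^2+\|\tilde u\|_\circ^2+\|A_*\rho\|_\circ^2+\|\rho A_*\|_\circ^2\preceq\mathcal N. \tag{S21}$$

### B. Bound on $\mathcal C$

Cyclicity of the trace gives

$$\frac{\mathcal C}{2}=\operatorname{Re}\Big[(B\psi,pu)+(B,pA_*\rho)-(\psi B,\tilde ur)-(B,\rho A_*r)-([B,\psi],Ar)\Big]. \tag{S22}$$

Let $\Theta$ and $\tilde\Theta$ project on band states with $|\xi_i|\ge\Omega_t$ and $|\xi_i|\ge\Omega_t/2$, respectively. Since $B$ changes the band and $|\xi_1|+|\xi_2|\ge2\Omega_t$,

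$$B^\dagger=B^\dagger\Theta+\Theta B^\dagger(1-\Theta).$$

By Eq. (S8), $\psi^*\Theta=\tilde\Theta\psi^*\Theta$ and $\Theta\psi^*=\Theta\psi^*\tilde\Theta$.

Each of the first four terms in Eq. (S22) pairs $B$, $B\psi$ or $\psi B$ with a product $X_1X_2$. The relations above place a projector $\tilde\Theta$ either to the left of $X_1$ or to the right of $X_2$. That factor has $\|\cdot\|_2$ norm at most $C\Omega_t^{-1/2}\|\cdot\|_\circ$, and the other at most $\delta^{-1/2}\|\cdot\|_\circ$.

Since $\|B\|\le\Delta_*$, Eqs. (S12) and (S21) bound each of these four terms by

$$CM\frac{\Delta_*}{\sqrt{\delta\Omega_t}}\,\|X_1\|_\circ\|X_2\|_\circ\preceq\sqrt\lambda\,\mathcal N .$$

For the last term, Eq. (4) gives $|\partial_\xi\bar E|\le|\xi|/\bar E<1$. By Eq. (S8), $|b-b'|\lesssim b\,x\sqrt{\lambda\delta/\Omega_t}$. As $\int_kb^2\lesssim\nu\Delta_*^2\Omega_t$, we find

$$\|[B,\psi]\|_2^2\lesssim\lambda\delta\,\nu\Delta_*^2\sum_{\mathbf q}x^2|\psi_{\mathbf q}|^2\preceq\lambda\delta\,\mathcal N .$$

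Together with $\|Ar\|_2^2\lesssim\mathcal N/\delta$, this bounds the last term in the same way. Thus $|\mathcal C|\preceq\sqrt\lambda\,\mathcal N$.

### C. Proof of the theorem

By the choice of $\gamma$, we have $|\mathcal C|\lesssim\lambda^{1/4}\mathcal N$. For large $C_*$, Eqs. (S10) and (S19) give

$$\mathcal E_\Lambda[\hat\Delta]-\mathcal E_\Lambda[\Delta_*]\ge c_1\mathcal N-o(1),$$

with an absolute constant $c_1>0$. Pointwise,

$$\big||\Delta_+|-\Delta_*\big|\le|d|+\Delta_*|\rho|.$$

By Eq. (S21) and the definition of $\mathcal N$, the expression in braces in Eq. (8) is therefore $\preceq\mathcal N/\nu$. Letting $\Lambda\to\infty$ proves Eq. (8), with $c_*\asymp\nu M^{-\ell}$. The statement about $\delta$ was proved in Section I A. $\blacksquare$

## V. Weak tunnelling

We use two known facts about a single two-dimensional layer in a Zeeman field $\eta\Delta_0$, with $1/\sqrt2<\eta<1$ and $\epsilon_b/\mu\to0$. The best uniform state is the normal state [1]. A suitable plane-wave pairing field lowers the energy below that of the normal state by at least $c_\eta\nu\Delta_0^2$, with $c_\eta>0$ [3].

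For $\Delta_+=0$, Eq. (2) splits $\mathcal H$ exactly into two single-layer problems with Zeeman fields $\pm\Omega_t$. An antiphase plane wave therefore gains at least $2c_\eta\nu\Delta_0^2$, whatever the value of $s$.

Now consider uniform in-phase fields. Replacing $\Pi$ by $|y|$ in Eq. (4) turns $\bar E$ into $\bar E_0=\max(\sqrt{\xi^2+\Delta^2},\Omega_t)$. It turns $\mathcal E(\Delta)$ into the energy $U(\Delta)$ of two decoupled layers in the field $\Omega_t$. We have

$$0\le\bar E-\bar E_0\le\frac{\Pi-|y|}{4\bar E_0},\qquad \Pi-|y|\le\min\Big(2\Delta t,\frac{2\Delta^2t^2}{|y|}\Big).$$

The set $|y|\le z$ has length $\lesssim\sqrt z$ in $\xi$. Hence $\mathcal E(0)=U(0)$ and

$$\mathcal E(\Delta)\ge U(\Delta)-C\nu\,\frac{(\Delta t)^{3/2}}{\max(\Delta,\Omega_t)} .$$

For $\Delta\le2\Delta_0$ the last term is $O(\nu s^{3/2}\Delta_0^2)$, while $U(\Delta)\ge U(0)-o(\nu\Delta_0^2)$.

For $\Delta\ge3\Delta_0/2$ we have $\partial U/\partial\Delta^2=\nu\ln[(\sqrt{\mu^2+\Delta^2}-\mu)/\epsilon_b]\gtrsim\nu$. Thus $U(\Delta)-U(0)\gtrsim\nu\Delta^2$ for $\Delta\ge2\Delta_0$, which dominates the error $O(\nu s^{3/2}\Delta^2)$ when $s$ is small.

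No uniform in-phase state therefore gains more than $[Cs^{3/2}+o(1)]\nu\Delta_0^2$. For small $s$ and $\epsilon_b/\mu_1$ this is less than the gain of the antiphase plane wave. $\blacksquare$
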